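\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\eps{\varepsilon}
\def\ga{\gamma}
\def\la{\lambda}
\def\bbD{{\mathbb D}}
\def\bbE{{\mathbb E}}
\def\bbR{{\mathbb R}}
\def\bbT{{\mathbb T}}
\def\bbZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\oP{\overline P}
\def\uP{\underline P}
\def\os{\overline\sigma}
\def\us{\underline\sigma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Exact asymptotics for entropy numbers]
{Exact asymptotics for entropy numbers of low regularity classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic behavior, including the leading constant, of the
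entropy numbers of the Kashin--Temlyakov classes in every
rearrangement-invariant space. The relative error tends to zero uniformly in
the target space. For the exponential classes this turns the two-sided
estimates of Seeger and Trebels into limit relations.
\end{abstract}

\maketitle

\section{Introduction}

We study quantitative compactness for classes of functions with logarithmic
smoothness. All functions are real-valued and defined on $\bbT=\bbR/\bbZ$.
Fix a real, even $\Phi\in C_c^\infty(-2,2)$ which equals $1$ on $[-1,1]$.
Let $V_k$ multiply the $j$th Fourier coefficient by $\Phi(2^{-k}j)$, and put
$L_0=V_0$, $L_k=V_k-V_{k-1}$. For $\ga>1/2$ and $\nu>0$ the Kashin--Temlyakov
class and the exponential class are normed, as in \cite{st}, by
$$
\|f\|_{LG^\ga}=\sup_{k\ge0}\,(1+k)^\ga\|L_kf\|_\infty,\qquad
\|f\|_{\exp L^\nu}=\sup_{1\le p<\infty}p^{-1/\nu}\|f\|_p .
$$
The entropy number $e_n(B,X)\in[0,\infty]$ is the infimum of those $\varrho$
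for which the unit ball of $B$ lies in a union of $2^{n-1}$ balls of $X$ with
radius $\varrho$.

Kashin and Temlyakov \cite{kt} found that, for $\ga>1$, the order of
$e_n(LG^\ga,L^p)$ is $(\log n)^{1/2-\ga}$ if $p<\infty$ and
$(\log n)^{1-\ga}$ if $p=\infty$. Belinsky and Trebels \cite{bt} examined the
transition by means of the exponential classes. Seeger and Trebels \cite{st}
completed their estimates by proving
\begin{equation}\label{ST}
e_n(LG^\ga,\exp L^\nu)\approx
\begin{cases}(\log n)^{1/2-\ga},&\nu<2,\ \ga>1/2,\\
(\log n)^{1-\ga-1/\nu},&\nu\ge2,\ \ga>1-1/\nu.\end{cases}
\end{equation}
They used dyadic martingales to bypass a conjecture of Pichorides, which has
since been disproved by Li and Wu \cite{lw}. Order estimates for related Besov
classes were later obtained by Stasyuk \cite{sta} and, for dyadic Besov classes
in $\exp L^\nu$, by Romanyuk \cite{ro}.

These results leave open whether the normalized entropy numbers converge. We
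show that they do, and that one formula covers all rearrangement-invariant
(r.i.) spaces $X$. This term is used in the sense of \cite{bs}, with the
normalization $\|1\|_X=1$.

Let $\cP_N$ be the set of trigonometric polynomials $g$ with mean zero, degree
at most $2^{N-1}$, and $\|L_kg\|_\infty\le1$ for all $k$. Put
\begin{equation}\label{Pdef}
P(\theta)=\lim_{N\to\infty}\frac1N\max_{g\in\cP_N}\log\int e^{\theta g},
\qquad
\sigma^2=\lim_{N\to\infty}\frac1N\max_{g\in\cP_N}\int g^2 .
\end{equation}
We shall see that the limits exist, that $\sigma^2\ge1/2$, and that
$P(\theta)\approx\log\cosh\theta$. For $u\ge0$ let
$$
h_\ga(u)=\inf_{\theta>0}\frac1\theta
\Big(u+\int_1^\infty P(\theta t^{-\ga})\,dt\Big).
$$
The size of this function is given by
\begin{equation}\label{hsize}
h_\ga(u)\approx\sqrt u\quad(u\le1),\qquad
h_\ga(u)\approx\int_1^{1+u}t^{-\ga}\,dt\quad(u\ge1).
\end{equation}
Finally let $Z$ be a function on $\bbT$ with standard Gaussian distribution.

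\begin{theorem}\label{main}
Let $\ga>1/2$ and $\mu=\log_2n$. As $n\to\infty$,
$$
e_n(LG^\ga,X)=(1+o(1))\,\mu^{1-\ga}
\Big\|h_\ga\Big(\frac{Z^2}{2\mu}\Big)\Big\|_X ,
$$
uniformly over all r.i.\ spaces $X$. The two sides are finite or infinite
together.
\end{theorem}

To state the sharp form of \eqref{ST}, set
$$
c_\ga=\frac\sigma{\sqrt{2\ga-1}},\qquad \kappa=c_\ga\sqrt{2/\pi},\qquad
\kappa_\nu=\sup_{u>0}\frac{h_\ga(u)}{(e\nu u)^{1/\nu}} .
$$

\begin{corollary}\label{cor}
Let $\ga>1/2$ and $\mu=\log_2n$.

(i) If $\nu<2$ then $e_n(LG^\ga,\exp L^\nu)\sim\kappa\,\mu^{1/2-\ga}$.
For $\nu=2$ this holds with $\max\{\kappa,\kappa_2\}$ in place of $\kappa$.

(ii) If $\nu>2$ and $\ga\ge1-1/\nu$ then $0<\kappa_\nu<\infty$ and
$$e_n(LG^\ga,\exp L^\nu)\sim\kappa_\nu\,\mu^{1-\ga-1/\nu}.$$

(iii) If $1\le p<\infty$ then
$e_n(LG^\ga,L^p)\sim c_\ga\|Z\|_p\,\mu^{1/2-\ga}$. If $\ga>1$ then
$e_n(LG^\ga,L^\infty)\sim\mu^{1-\ga}/(\ga-1)$.

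(iv) For large $n$, and uniformly in $1\le p<\infty$,
$$e_n(LG^\ga,L^p)\approx\mu^{1-\ga}h_\ga(p/\mu).$$
\end{corollary}

For $\ga>1$ the last expression is comparable to
$\min\{p,\mu\}^{1/2}\mu^{1/2-\ga}$, which joins the two cases of the
Kashin--Temlyakov theorem. We do not have closed expressions for $P$ and
$\sigma$, whose definition involves $\Phi$. For the dyadic classes of
\cite{st} they are replaced by $\log\cosh$ and $1$; see the final remark.

The special form of the weight $(1+k)^\ga$ is not needed. Let
$1\le q\le\infty$, and let $a=(a_k)_{k\ge0}$ be a positive sequence such that
\begin{equation}\label{hyp}
a_{k+1}/a_k\to1,\qquad
\|b\|_{\ell^2}\le C\|b/a\|_{\ell^q}\ \text{ for all sequences }b.
\end{equation}
Define $B^a_q\subset L^2$ by the norm
$\|(\|L_kf\|_\infty/a_k)_k\|_{\ell^q}$. Lacunary series show that the second
condition is necessary for the unit ball to be bounded in $L^1$. For
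$q=\infty$ it says that $a\in\ell^2$. Let
$$
\tau_m(X)=\sup\{\|f\|_X:\ \|f\|_{B^a_q}\le1,\
\widehat f(j)=0\text{ for }|j|<2^m\},
$$
and, if $q=\infty$,
$$
\Lambda_m(\theta)=\sum_{k\ge m}P(\theta a_k),\quad
H_m(u)=\inf_{\theta>0}\frac{u+\Lambda_m(\theta)}\theta,\quad
W_m=H_m(Z^2/2).
$$

\begin{theorem}\label{general}
Assume \eqref{hyp} and let $M=\lfloor\log_2n\rfloor$. Uniformly over all
r.i.\ spaces $X$,

(i) $e_n(B^a_q,X)\sim\tau_M(X)$;

(ii) if $q=\infty$, then $e_n(B^a_\infty,X)\sim\|W_M\|_X$.
\end{theorem}

For $a\equiv1$ and $1<q\le2$ our space is the Besov space $B^\infty_{0,q}$,
which embeds in $\exp L^{q'}$ by \cite{st}. The best constant in such an
embedding is itself a limit of normalized entropy numbers.

\begin{corollary}\label{corq}
Let $1\le q\le2$ and let $a$ be nonincreasing with $a_{k+1}/a_k\to1$. Then
$$
\lim_{n\to\infty}\frac{e_n(B^a_q,X)}{a_{\lfloor\log_2n\rfloor}}
=\sup\Big\{\|g\|_X:\ \|g\|_{B^\infty_{0,q}}\le1,\ \int g=0\Big\}.
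$$
\end{corollary}

We start from the comparison in \cite{st} between $L_k$ and martingale
differences. Applied one scale at a time it loses a constant factor, so we
group the scales into long blocks. The use of block martingales and
periodization follows work on the asymptotic variance of Bloch functions
\cite{aipp}, \cite{iv}. In particular, the relation
$P(\theta)\sim\sigma^2\theta^2/2$ proved below is an analogue of Makarov's
principle for the Bloch unit ball, due to Ivrii and Kayumov \cite{ik}. The
function $H_m$ plays the role of the $K$-functional in Montgomery-Smith's
description \cite{ms} of Rademacher sums. For the lower bounds we combine
near-extremizers for all heights into a single function of small period, and
then change its sign freely from one period to the next.

{\it Notation.} $A\sim B$ means $A=(1+o(1))B$, and $A\approx B$ means that the
ratio lies between positive constants. The constants $c,C$ may depend on
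$\Phi,a,q$, but not on $X$ or on the small parameter $\eps$. We write $f^*$ for
the nonincreasing rearrangement of $|f|$ and $f^{**}(t)=t^{-1}\int_0^tf^*$.
From \cite[Ch.~1,~2]{bs} we use that $\|f\|_1\le\|f\|_X\le\|f\|_\infty$, that
Fatou's lemma holds in $X$, and that $f^{**}\le g^{**}$ implies
$\|f\|_X\le\|g\|_X$.

{\it This paper.} After some preparations in \S\ref{loc}, we prove
Theorem \ref{general}(i) and Corollary \ref{corq} in \S\ref{red}. The function
$P$ is studied in \S\ref{blocks}, and Theorem \ref{general}(ii) is proved in
\S\ref{extr}. Theorem \ref{main} and Corollary \ref{cor} are deduced in
\S\ref{KT}.

\section{Localization in frequency and in space}\label{loc}

Let $\bbE_k$ be the operator of averaging over the dyadic intervals of length
$2^{-k}$, and let $\bbD_0=\bbE_0$, $\bbD_k=\bbE_k-\bbE_{k-1}$.

\begin{definition}
For a bounded nonnegative sequence $b$, let $U(b)$ be the set of $f\in L^2$ with
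$\|L_kf\|_\infty\le b_k$ for all $k$. Let $U_m(b)$ consist of the trigonometric
polynomials in $U(b)$ with $\widehat f(j)=0$ for $|j|<2^m$. Put
$\widetilde b_k=\sum_l2^{-|k-l|/2}b_l$.
\end{definition}

By \eqref{hyp} we have $a_l\le C2^{|k-l|/4}a_k$. Young's inequality gives
\begin{equation}\label{young}
\|\widetilde b\|_{\ell^2}\le C\|b\|_{\ell^2},\qquad
\|\widetilde b/a\|_{\ell^q}\le C\|b/a\|_{\ell^q}.
\end{equation}
We shall use the comparison from \cite[\S2]{st} in the form
\begin{equation}\label{comp}
\|\bbE_kf-V_kf\|_\infty+\|\bbD_kf\|_\infty
\le C\sum_l2^{-|k-l|}\|L_lf\|_\infty .
\end{equation}
Indeed, for $l\le k$ Bernstein's inequality controls $\bbE_kL_lf-L_lf$. For
$l\ge1$ the function $L_lf$ has a periodic primitive bounded by
$C2^{-l}\|L_lf\|_\infty$, and this controls $\bbE_kL_lf$ when $l>k$. The bound
for $\bbD_k$ follows by taking differences.

If $\int f=0$, then
\begin{equation}\label{dil}
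L_{k+m}[f(2^m\cdot)]=(L_kf)(2^m\cdot)\quad(k\ge0),\qquad
L_k[f(2^m\cdot)]=0\quad(k<m).
\end{equation}
By an {\it $R$-cutoff} we mean a sequence $c_k\in[0,1]$ with
$|c_{k+1}-c_k|\le1/R$, and we write $f_c=\sum c_kL_kf$. Since
$L_kf_c=c_kL_kf+\sum_{l=k\pm1}(c_l-c_k)L_lL_kf$,
\begin{equation}\label{taper}
\|L_kf_c\|_\infty\le(1+C/R)\|L_kf\|_\infty .
\end{equation}
Spatial cutoffs also cost little, if they are applied to high frequencies.

\begin{lemma}\label{glue}
Let $m_0\ge0$ and let $T=\sum_{i\ge1}\chi_ig_i$ be a finite sum, where
$g_i\in U_{m_i}(b)$, $m_i>m_0$, and the $\chi_i$ are Lipschitz functions with
$$
\sum_i|\chi_i|\le1,\qquad\sum_i2^{-m_i/2}|\chi_i'|\le\eta\,2^{m_0/2}
\quad\text{a.e.}
$$
Then
\begin{equation}\label{comm}
\Big\|V_kT-\sum_i\chi_iV_kg_i\Big\|_\infty\le C\eta\,\widetilde b_k,
\qquad k\ge m_0 .
\end{equation}
Moreover $\|V_{m_0}T\|_\infty\le C\eta\widetilde b_{m_0}$ and
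$T-V_{m_0}T\in U(b+C\eta\widetilde b)$.
\end{lemma}

\begin{proof}
The operator $V_k$ is convolution on $\bbR$ with $2^kv(2^k\cdot)$ for a
Schwartz function $v$. Fix $x$ and put
$$
K_i(y)=2^kv(2^k(x-y))(\chi_i(y)-\chi_i(x)),\qquad
\alpha_i=2^k\|K_i\|_{L^1(\bbR)}+\|K_i'\|_{L^1(\bbR)}.
$$
Since $\sum_i2^{-m_i/2}|\chi_i(y)-\chi_i(x)|\le\eta2^{m_0/2}|x-y|$, we have
$\sum_i2^{-m_i/2}\alpha_i\le C\eta2^{m_0/2}$. The difference in \eqref{comm},
evaluated at $x$, equals $\sum_i\sum_{l\ge m_i}\int_\bbR K_iL_lg_i$. We
estimate the integral directly if $l\le k$, and after an integration by parts
if $l>k$. This bounds it by
$$
C\alpha_i2^{-\max\{k,l\}}b_l\le C\alpha_i2^{-m_i/2}2^{-k/2}2^{-|k-l|/2}b_l ,
$$
and \eqref{comm} follows by summation.

As $V_{m_0}g_i=0$, we get the bound for $V_{m_0}T$. Let $T_1=T-V_{m_0}T$.
Then $L_kT_1=0$ for $k<m_0$, and $L_{m_0}T_1=V_{m_0}T-V_{m_0}V_{m_0}T$.
For $k>m_0$, \eqref{comm} gives $\|L_kT\|_\infty\le b_k+C\eta\widetilde b_k$,
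while $L_kV_{m_0}T=0$ unless $k=m_0+1$. This proves the last assertion.
\end{proof}

We also need a standard inequality of John--Nirenberg type.

\begin{lemma}\label{JN}
If $F\in U_m(b)$, $s=\|b\|_{\ell^2}<\infty$ and $\la\ge0$, then
$$|\{|F|>\la+Cs\}|\le\tfrac12|\{|F|>\la\}|.$$
\end{lemma}

\begin{proof}
By \eqref{comp}, $s'=(\sum\|\bbD_kF\|_\infty^2)^{1/2}\le Cs$. Consider the
maximal dyadic intervals $I$ on which the average $F_I$ satisfies
$|F_I|>\la+2s'$. Outside these $|F|\le\la+2s'$. Since $\int F=0$, maximality
gives $|F_I|\le\la+3s'$. By orthogonality and Chebyshev's inequality,
$|F-F_I|\le2s'$ on at least three quarters of $I$, and there
$\la<|F|\le\la+5s'$.
\end{proof}

\section{Reduction to high frequencies}\label{red}

All our lower bounds come from the following proposition. Note that at large
heights $\la$ a different function may be used for each $\la$.

\begin{proposition}\label{pack}
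Let $R=1/\eps$ be a large integer and $K\ge K_0(\eps)$. There is
$r=r(\eps,K)$ with the following property. Let $m\ge\log_2n+r$,
$\|b/a\|_{\ell^q}\le1$, $s=\|b\|_{\ell^2}$ and $F_0\in U_m(b)$. Suppose that
$Y\ge0$ satisfies
\begin{align}
|\{Y>\la\}|&\le|\{|F_0|>\la\}|,&&0\le\la\le Ks,\label{Y1}\\
|\{Y>\la\}|&\le\sup_{F\in U_m(b)}|\{|F|>\la\}|,&&\la\ge Ks.\label{Y2}
\end{align}
Then $e_n(B^a_q,X)\ge(1-C\eps)\|Y\|_X-C\eps s$, with $C$ independent of $K$.
\end{proposition}

\begin{proof}
We may assume that $s>0$ and, by Fatou's lemma, that $Y$ is bounded. Put
$d=\lfloor KR\rfloor+1$ and $d'=(d+1)R$. Choose integers $h,r$ with
$2^{h/2}\ge2d'R^2$ and $2^{r-h}\ge R^2$, and set $m_0=m-h$. Then
$n\le\eps^22^{m_0}$.

Divide $2^{-m_0}[\eps,1]$ into $(1-\eps)d'$ {\it regular} intervals of length
$2^{-m_0}/d'$, and divide $2^{-m_0}(0,\eps]$ into the intervals
$I_i=\eps2^{-m_0}[2^{-i},2^{1-i}]$, $i\ge1$. For an interval $I$ of either
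kind, let $I'$ be the concentric interval of length $(1-\eps)|I|$. Let $\chi_I$
be the trapezoidal function equal to $1$ on $I'$ and to $0$ off $I$. We shall
choose polynomials $g_I$, taking $g_I=0$ where nothing is specified, and let
$T$ be the $2^{-m_0}$-periodic extension of $\sum_I\chi_Ig_I$.

{\it Step 1: small heights.} For $t\in\bbT$ and $0\le j<d$, consider the
interval of length $(1-\eps)2^{-m_0}/d'$ centered at $t$, and let $v_j(t)$ be
the proportion of it on which $|F_0|>j\eps s$. The map $v:\bbT\to\bbR^d$ is
continuous, and $\int v_j=|\{|F_0|>j\eps s\}|$. By Carath\'eodory's theorem
$\int v$ is a convex combination $\sum_{l=0}^d\pi_lv(t_l)$.

For each $l$, assign to $\lceil(1-2\eps)d'\pi_l\rceil$ of the regular intervals
the translate of $F_0$ which moves $t_l$ to the center of the interval. At
most $(1-2\eps)d'+d+1=(1-\eps)d'$ intervals are needed. By \eqref{Y1},
\begin{equation}\label{low}
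|\{|T|>j\eps s\}|\ge(1-3\eps)|\{Y>j\eps s\}|,\qquad0\le j<d.
\end{equation}

{\it Step 2: large heights.} Let $\la_i=(1+\eps)^{i-1}Ks$. For each of the
finitely many $i\ge1$ with $|\{Y>\la_i\}|>0$, use \eqref{Y2} to choose
$F_i\in U_m(b)$ with $|\{|F_i|>\la_i\}|\ge\frac12|\{Y>\la_i\}|$. Apply to $F_i$
the $R$-cutoff which is $0$ for $k\le m+2i$ and $1$ for $k\ge m+2i+R$. We
obtain $g_i\in U_{m+2i}((1+C\eps)b)$ with $\|g_i-F_i\|_\infty\le(2i+R)s$.

Now apply Lemma \ref{JN} to $F_i$, $i+R+2$ times. Together with the passage to
$g_i$ this lowers the height by at most $C(i+R)s$. If $K_0(\eps)$ is large,
this is at most $\eps\la_i$ for every $i$. Hence
$$
|\{|g_i|>(1-\eps)\la_i\}|\ge2^{i+1}R\,|\{Y>\la_i\}| .
$$
Let $g_{I_i}$ be a translate of $g_i$ for which the set on the left occupies
at least its average proportion of $I_i'$. Since
$2^{m_0}|I_i'|\ge\eps2^{-i-1}$,
\begin{equation}\label{high}
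|\{|T|>(1-\eps)\la_i\}|\ge|\{Y>\la_i\}|,\qquad i\ge1 .
\end{equation}

Put $\rho=1-3\eps$. Rounding $\la\ge0$ down to a height in \eqref{low} or
\eqref{high}, we find $|\{|T|+\eps s>\rho\la\}|\ge\rho|\{Y>\la\}|$. Thus
$(|T|+\eps s)^*(\rho t)\ge\rho Y^*(t)$, so that
$(|T|+\eps s)^{**}\ge\rho^2Y^{**}$ and
\begin{equation}\label{TY}
\|T\|_X\ge\rho^2\|Y\|_X-\eps s .
\end{equation}

{\it Step 3: signs.} Identify $\omega\in\{\pm1\}^{2^{m_0}}$ with a function
constant on the dyadic intervals of length $2^{-m_0}$. Then $\omega T$ is a sum
of translates of the functions $\pm\chi_Ig_I$, with nonoverlapping supports,
and $|\chi_I'|\le2R/|I|$. By the choice of $h$, Lemma \ref{glue} applies with
$\eta=\eps$ and majorant $(1+C\eps)b$. In view of \eqref{young},
$\|V_{m_0}(\omega T)\|_\infty\le C\eps s$, and the functions
$$f_\omega=(1+C\eps)^{-1}(\omega T-V_{m_0}(\omega T))$$
belong to the unit ball of $B^a_q$.

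Suppose that $2^{n-1}$ balls of radius $\varrho$ cover this unit ball. One of
them contains $f_\omega$ for all $\omega$ in a set $\cA$ of probability at least
$2^{-n}$. Let $\delta$ be the mean Hamming distance of a random $\omega$ from
$\cA$. The bounded differences inequality \cite{md} says that a $1$-Lipschitz
function on the cube falls $\delta$ or more below its mean with probability at
most $\exp(-2\delta^22^{-m_0})$. Hence
$\delta\le(n2^{m_0})^{1/2}\le\eps2^{m_0}$. The mean distance from $-\cA$ is the
same. So there are $\omega,\omega'\in\cA$ with $\omega=-\omega'$ on a union
$E$ of our dyadic intervals, where $|E|\ge1-2\eps$. Averaging the translates of
$1_ET$ by multiples of $2^{-m_0}$ gives $\|1_ET\|_X\ge|E|\,\|T\|_X$. Therefore
$$
2\varrho\ge\|f_\omega-f_{\omega'}\|_X\ge2(1-C\eps)\|T\|_X-C\eps s,
$$
and the proposition follows from \eqref{TY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(i)]
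We begin with three observations. First, by \eqref{dil},
\begin{equation}\label{shift}
\tau_{m+r}(X)\le\tau_m(X)\le\tau_{m+r}(X)\sup_{k\ge m}(a_k/a_{k+r}),
\end{equation}
so $\tau_{m+r}(X)\sim\tau_m(X)$ for fixed $r$, uniformly in $X$.
Second, the $L^1$ norm of $\sum b_k\cos(2\pi2^kx)$ is comparable to
$\|b\|_{\ell^2}$, and $L_k$ selects the $k$th term of this series. So if
$\|b/a\|_{\ell^q}\le1$ and $b_k=0$ for $k<m$, then
\begin{equation}\label{lac}
\|b\|_{\ell^2}\le C\tau_m(L^1)\le C\tau_m(X),
\end{equation}
and $\tau_m(L^1)<\infty$ by \eqref{hyp}. Third, polynomials suffice in the
definition of $\tau_m(X)$. Indeed, for $c_k=(1-k/R)_+$ we have $f_c\to f$ in
$L^2$ as $R\to\infty$, and we may use \eqref{taper} and Fatou's lemma.

For the lower bound take $K=K_0(\eps)$ and $m=M+1+r$. Given a polynomial $F_0$
admissible for $\tau_m(X)$, apply Proposition \ref{pack} with
$b_k=\|L_kF_0\|_\infty$ and $Y=|F_0|$. Taking the supremum and using
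\eqref{lac}, we get $e_n\ge(1-C\eps)\tau_m(X)$.

For the upper bound let $R=1/\eps$ and $m=M-r'$, with $r'$ to be chosen. Let
$c$ be the $R$-cutoff which is $0$ for $k\le m-R$ and $1$ for $k\ge m$. For $f$
in the unit ball, $\|f_c\|_X\le(1+C\eps)\tau_{m-R}(X)$. The $k$th term of
$f-f_c=\sum_{k<m}(1-c_k)L_kf$ lies in an $L^\infty$ ball of radius
$C2^{m-k}a_m$ in a space of dimension at most $2^{k+2}$. By comparison of
volumes this ball has an $\eps2^{k-m}a_m$-net with at most
$(CR4^{m-k})^{2^{k+2}}$ points. The product of these numbers over $k<m$ is at
most $\exp(C_\eps2^m)$, and hence at most $2^{n-1}$ if $r'=r'(\eps)$ is large.
Thus, by \eqref{lac},
$$
e_n\le(1+C\eps)\tau_{m-R}(X)+\eps a_m\le(1+C'\eps)\tau_{m-R}(X).
$$
The assertion now follows from \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corq}]
A function admissible for $\tau_M(X)$ has mean zero and $B^\infty_{0,q}$ norm
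at most $a_M$. Conversely, for a polynomial $g\neq0$ of mean zero, \eqref{dil}
gives $\|g(2^M\cdot)\|_{B^a_q}\sim a_M^{-1}\|g\|_{B^\infty_{0,q}}$. As above,
polynomials suffice in the supremum. So $\tau_M(X)/a_M$ has the stated limit.
\end{proof}

\section{Exponential moments of blocks}\label{blocks}

Write $\ell(\theta)=\log\cosh\theta$, and note that
$\ell(t\theta)\le\max\{t,t^2\}\ell(\theta)$ for $t\ge0$. Convexity of the
exponential and successive conditioning give the Azuma--Hoeffding bound
\begin{equation}\label{azuma}
\log\int e^{\theta(f-\bbE_0f)}\le\sum_{k\ge1}\ell(\theta\|\bbD_kf\|_\infty).
\end{equation}

\begin{definition}
An {\it $N$-block of $f$ at level $m$} is one of the functions
$$
\varphi(x)=(\bbE_{m+N}f-\bbE_mf)(2^{-m}(j+x)),\qquad0\le x<1,
$$
where $j=0,\dots,2^m-1$. Let $\cQ_N$ be the closed convex hull of all $N$-blocks
of polynomials in $U(\mathbf1)$, where $\mathbf1=(1,1,\dots)$. Put
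$$
\oP_N(\theta)=\frac1N\max_{\varphi\in\cQ_N}\log\int e^{\theta\varphi},\qquad
\os_N^2=\frac1N\max_{\varphi\in\cQ_N}\int\varphi^2 .
$$
Define $\uP_N$ and $\us_N^2$ in the same way, with $\cQ_N$ replaced by its
subset $\{\bbE_Ng:g\in\cP_N\}$.
\end{definition}

The set $\cQ_N$ is symmetric and lies in the range of $\bbE_N-\bbE_0$. By
\eqref{comp} its elements satisfy $\|\bbD_k\varphi\|_\infty\le C$. It contains
every $\varphi$ in that range with $\|\varphi\|_\infty\le c$, because then
$V_k\varphi\in U(\mathbf1)$ and $\bbE_NV_k\varphi\to\varphi$. The functions
$\uP_N,\oP_N$ are even and convex, and $0\le\uP_N\le\oP_N\le C\ell$ by
\eqref{azuma}. For $g\in\cP_N$ we have $L_kg=0$ when $k\ge N$, so that
\begin{equation}\label{gE}
\|g\|_\infty\le N,\qquad\|g-\bbE_Ng\|_\infty\le C .
\end{equation}

\begin{proposition}\label{press}
The limits \eqref{Pdef} exist, and $\us_N\to\sigma\ge2^{-1/2}$. The function
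$P$ is even and convex, $P\approx\ell$, and
$$
P(\theta)\sim\sigma^2\theta^2/2\quad(\theta\to0),\qquad
\theta-\log2\le P(\theta)\le\theta\quad(\theta\ge0).
$$
For each $\eps>0$ there are arbitrarily large $N$ such that, on all of $\bbR$,
\begin{equation}\label{unif}
(1-\eps)P\le\uP_N\le\oP_N\le(1+\eps)P .
\end{equation}
\end{proposition}

The proof rests on two constructions. The first makes a block periodic, and
the second joins periodic blocks.

\begin{lemma}\label{per}
For $0<\eps<1/2$ there is $C_\eps$ with the following property. If $\varphi$ is
an $N$-block of a polynomial $f\in U(\mathbf1)$, and $I$ is $[0,1-\eps)$ or
$[\eps,1)$, then $|\varphi-(1+\eps)\bbE_Ng|\le C_\eps$ on $I$ for some
$g\in\cP_N$.
\end{lemma}

\begin{proof}
Let $m$ be the level of the block. After a translation we have $j=0$. Let
$R=R(\eps)$ be a large integer. If $N\le4R$ take $g=0$. Otherwise let $c$ be an
$R$-cutoff which vanishes unless $m+R<k<m+N-R$ and equals $1$ for
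$m+2R\le k\le m+N-2R$. Then $f_c\in U_{m+R}((1+C/R)\mathbf1)$ and
$V_{m+N-2}f_c=f_c$. By \eqref{comp}, $|f_c(2^{-m}x)-\varphi(x)|\le CR$.

Let $\chi$ be the trapezoidal function equal to $1$ on $2^{-m}I$ and supported
on the concentric interval of length $2^{-m}$. Let $T$ be the
$2^{-m}$-periodic extension of $\chi f_c$. Lemma \ref{glue} applies with
$m_0=m$ and $\eta=2^{1-R/2}/\eps$, and gives
$\|V_{m+N-2}T-T\|_\infty+\|V_mT\|_\infty\le C\eta$. So
$G=V_{m+N-2}T-V_mT$ satisfies $\|G-T\|_\infty\le C\eta$ and
$$\|L_kG\|_\infty\le1+C/R+C\eta\le1+\eps .$$
It is $2^{-m}$-periodic, with mean zero and degree at most $2^{m+N-1}$. By
\eqref{dil} and \eqref{gE} we can take $g(x)=G(2^{-m}x)/(1+\eps)$.
\end{proof}

Given $m$ and $N$, let $\Delta_j$ be the set of integers in
$[m+jN,m+(j+1)N)$.

\begin{lemma}\label{concat}
Let $g_j\in\cP_N$ and $\beta_j\ge0$ for $0\le j<J$, and put
$$
G(x)=\sum_j\beta_jg_j(2^{m+jN}x),\qquad
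S(x)=\sum_j\beta_j(\bbE_Ng_j)(2^{m+jN}x).
$$
Then $G\in U_m(\sum_j\beta_j1_{\Delta_j})$, the terms of $S$ are independent,
and
$$
\log\int e^{\theta(G-S)}\le C\sum_j\ell(\theta\beta_j)\quad(\theta\in\bbR),
\qquad\|G-S\|_2^2\le C\sum_j\beta_j^2 .
$$
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{dil}. The terms of $S$ depend on
disjoint sets of binary digits of $x$. The function $\bbD_k(g_j-\bbE_Ng_j)$
vanishes for $k\le N$, and is $O(2^{N-k})$ for $k>N$ by \eqref{comp}. With
$k_j=m+(j+1)N$ this gives
$$\|\bbD_k(G-S)\|_\infty\le C\sum_{j:\,k_j<k}2^{k_j-k}\beta_j .$$
The weights $2^{k_j-k}$ have sum at most $1$ in either index. So the exponential
estimate follows from \eqref{azuma} and the convexity of $\ell$. Letting
$\theta\to0$ gives the $L^2$ estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{press}]
We take $\theta>0$. By convexity, the maxima over $\cQ_N$ are suprema over
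blocks. An $(N+N')$-block at level $m$ is an $N$-block plus, on each dyadic
interval of length $2^{-N}$, a rescaled $N'$-block at level $m+N$. Hence
$N\oP_N(\theta)$ and $N\os_N^2$ are subadditive in $N$. For the moment let $P$
and $\sigma$ denote the limits of $\oP_N$ and $\os_N$. Then $P$ is even and
convex, and
\begin{equation}\label{sub}
P\le\oP_{JN}\le\oP_N,\qquad J=1,2,\dots
\end{equation}

Apply Lemma \ref{per} with an interval $I$ carrying at least half of
$\int e^{\theta\varphi}$. By \eqref{gE} we get
\begin{equation}\label{gap}
\oP_N(\theta)\le\uP_N(\theta)+\eps\theta+(C_\eps\theta+\log2)/N .
\end{equation}
Since $\|\varphi\|_4\le C\sqrt N$ by \eqref{azuma}, the lemma and H\"older's
inequality on the complement of $I$ also give
$\os_N\le(1+\eps)\us_N+C_\eps N^{-1/2}+C\eps^{1/4}$. Thus $\uP_N\to P$ and
$\us_N\to\sigma$, and \eqref{Pdef} follows from \eqref{gE}, as does
$P(\theta)\le\theta$. The polynomial $\sum_{k<N}\cos(2\pi2^kx)$ belongs to
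$\cP_N$ and exceeds $N-C$ on $[0,2^{-N}]$. This shows that $\sigma^2\ge1/2$ and
$P(\theta)\ge\theta-\log2$.

Next use Lemma \ref{concat} with $m=0$, $\beta_j=1$ and all $g_j$ equal. Then
$G\in\cP_{JN}$. By Jensen's inequality the exponential estimate also holds for
$\bbE_{JN}(G-S)=\bbE_{JN}G-S$. Let $\delta=N^{-1/2}$, $N\ge2$. H\"older's
inequality with exponents $1/(1-\delta)$ and $1/\delta$ yields
$$
\uP_N((1-\delta)\theta)\le\uP_{JN}(\theta)+\frac{C\delta}N\ell(\theta/\delta)
\le\uP_{JN}(\theta)+C\delta\ell(\theta).
$$
By convexity, $\uP_N(\theta)-\uP_N((1-\delta)\theta)\le\delta\uP_N(2\theta)
\le C\delta\ell(\theta)$. Therefore
\begin{equation}\label{super}
\uP_N\le\uP_{JN}+CN^{-1/2}\ell,\qquad\uP_N\le P+CN^{-1/2}\ell .
\end{equation}

Fix $N_1$ so large that $CN_1^{-1/2}\le\eps$ and that $\us_{N_1}^2$,
$\os_{N_1}^2$ are within $\eps$ of $\sigma^2$. By Taylor's formula these two
numbers are the limits of $\uP_{N_1}/\ell$ and $\oP_{N_1}/\ell$ at $0$. By
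\eqref{sub} and \eqref{super} there is $\theta_0>0$ such that, for all
multiples $N$ of $N_1$,
$$
(\sigma^2-3\eps)\ell\le\uP_N\le\oP_N\le(\sigma^2+3\eps)\ell
\quad\text{on }(0,\theta_0].
$$
The same bounds hold for $P$. Hence $P/\ell\to\sigma^2$ at $0$, and
$P\approx\ell$ by convexity. On $[\theta_0,\infty)$ the functions $\theta$ and
$1$ are bounded by multiples of $\ell$. So \eqref{gap}, applied with a smaller
$\eps$, and \eqref{super} give
$P\le\oP_N\le\uP_N+\eps\ell\le P+2\eps\ell$ there, for large $N$. This proves
\eqref{unif} with $C\eps$ in place of $\eps$.
\end{proof}

\section{The extremal distribution}\label{extr}

In this section $q=\infty$ and $s_m=(\sum_{k\ge m}a_k^2)^{1/2}$. For fixed $R$
and large $m$ we have $s_m^2\ge\sum_{i<R}a_{k+i}^2\ge Ra_k^2/2$ whenever
$k\ge m$. Thus
\begin{equation}\label{small}
\sup_{k\ge m}a_k=o(s_m).
\end{equation}
The function $H_m$ is nondecreasing and concave, with
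$0<H_m(u)\le Cs_m\sqrt u$ for $u>0$. In particular it is continuous, and
$H_m(tu)\le tH_m(u)$ for $t\ge1$. By \eqref{small},
$\theta^{-2}\Lambda_m(\theta/s_m)\to\sigma^2/2$ uniformly for bounded
$\theta>0$. Also $\theta^{-1}\Lambda_m(\theta/s_m)$ is nondecreasing, so that
large $\theta$ do not affect the infimum in
$$
\frac{H_m(u)}{s_m}=\inf_{\theta>0}\frac{u+\Lambda_m(\theta/s_m)}\theta
\longrightarrow\sigma\sqrt{2u}.
$$
By dominated convergence,
\begin{equation}\label{WZ}
W_m/s_m\to\sigma|Z|\ \text{ in }L^1,\qquad
s_m\le C\|W_m\|_X\ \text{ for large }m .
\end{equation}
As $P(\theta)\le|\theta|$, we have $0\le H_m-H_{m+r}\le a_m+\dots+a_{m+r-1}$.
So for fixed $r$, and uniformly in $X$,
\begin{equation}\label{Wshift}
\|W_{m+r}\|_X\sim\|W_m\|_X .
\end{equation}
Finally, by Chebyshev's inequality,
\begin{equation}\label{chern}
\log\int e^{\theta F}\le\Lambda_m(\theta)\ \text{ for all }\theta\in\bbR
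\quad\Longrightarrow\quad|\{|F|>H_m(u)\}|\le2e^{-u}.
\end{equation}
From now on $\beta_j=\min_{k\in\Delta_j}a_k$.

\begin{proposition}\label{upper}
Let $0<\eps<1$. For large $m$ and all $f\in U(a)$,
$$(f-\bbE_mf)^{**}\le(1+\eps)^3\,W_m^{**}.$$
\end{proposition}

\begin{proof}
Fix $N$ as in \eqref{unif}. We first claim that for large $m$ the $N$-blocks of
$f$ at level $m'=m+jN$ belong to $(1+\eps)\beta_j\cQ_N$, for every $j\ge0$. Let
$c$ be the $R$-cutoff equal to $1$ on $[m'-R,m'+N+R]$ and to $0$ off
$(m'-2R,m'+N+2R)$. If $R$ and then $m$ are large, \eqref{taper} and \eqref{hyp}
give $f_c\in(1+\eps/2)\beta_jU(\mathbf1)$. The function $L_k(f-f_c)$ vanishes
for $m'-R<k<m'+N+R$ and is $O(a_k)$ otherwise. By \eqref{comp} the blocks of
$f-f_c$ at level $m'$ are bounded by $CN2^{-R/2}\beta_j$. They therefore lie in
$\frac\eps2\beta_j\cQ_N$ if $R$ is large, and the claim follows by convexity.

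Put $F=(1+\eps)^{-2}(f-\bbE_mf)$ and
$d_j=(\bbE_{m+(j+1)N}-\bbE_{m+jN})F$. The claim, \eqref{unif} and the
convexity of $P$ give $\|d_j\|_\infty\le CN\beta_j$ and
\begin{equation}\label{cond}
\log\bbE_{m+jN}e^{\theta d_j}\le\sum_{k\in\Delta_j}P(\theta a_k),\qquad
\bbE_{m+jN}d_j^2\le\sigma^2\sum_{k\in\Delta_j}a_k^2 ;
\end{equation}
the second inequality follows from the first as $\theta\to0$. By successive
conditioning and Fatou's lemma, \eqref{chern} applies, so that
$F^*(t)\le H_m(\log(2/t))$. Now $W_m^*(t)=H_m(Z^*(t)^2/2)$, and
$Z^*(t)^2/2\sim\log(2/t)$ as $t\to0$. Hence there is $t_0=t_0(\eps)>0$ with
\begin{equation}\label{FW}
F^{**}(t)\le(1+\eps)W_m^{**}(t)
\end{equation}
for $t\le t_0$.

For $t\ge t_0$ we use Lindeberg's method. With convex test functions an upper
bound on the conditional variances is enough, as in the central limit theorem
for sublinear expectations \cite{pe}. Let $\psi$ be smooth and convex, with
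bounded derivatives of orders $1,2,3$. Set
$$
v_j^2=\frac{\sigma^2}{s_m^2}\sum_{k\in\Delta_j}a_k^2,\quad
F_j=\frac1{s_m}\sum_{i<j}d_i,\quad
\psi_j(y)=\int\psi\Big(y+\Big(\sum_{i\ge j}v_i^2\Big)^{1/2}Z\Big).
$$
Then $\psi_j(y)=\int\psi_{j+1}(y+v_jZ)$. Expand $\psi_{j+1}$ to second order
about $F_j$ in both terms on the left below. The linear terms have integral
zero, and $\psi_{j+1}''\ge0$. So \eqref{cond} gives
$$
\int\psi_{j+1}(F_{j+1})-\int\psi_j(F_j)\le C_N\|\psi'''\|_\infty v_j^3 .
$$
We have $F_j\to F/s_m$ in $L^2$, and $\sum v_j^3\le\sigma^2\max v_j=o(1)$ by
\eqref{small}. Summation yields
$\int\psi(F/s_m)\le\int\psi(\sigma Z)+o(1)\|\psi'''\|_\infty$.
Mollifying $(|y|-\la)_+$ at scale $\delta$ changes it by at most $\delta$ and
produces a third derivative of size $O(\delta^{-2})$. Thus, uniformly in
$\la\ge0$ and in $f$,
$$\int(|F|/s_m-\la)_+\le\int(\sigma|Z|-\la)_++o(1).$$
Since $tg^{**}(t)=\inf_{\la\ge0}(t\la+\int(|g|-\la)_+)$, we conclude that
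$F^{**}/s_m\le\sigma Z^{**}+o(1)$ uniformly on $[t_0,1]$. By \eqref{WZ}, and
because $Z^{**}\ge\|Z\|_1$, inequality \eqref{FW} holds there too when $m$ is
large.
\end{proof}

We now show that this bound is attained at every height.

\begin{lemma}\label{attain}
(i) There are $G_m\in U_m(a)$ such that $G_m/s_m\to\sigma Z$ in distribution.

(ii) For small $\eps>0$ there are $u_0$ and $m_1$ such that, whenever $u\ge u_0$
and $m\ge m_1$, some $G\in U_m(a)$ satisfies
$$|\{G>(1-8\eps)H_m(u)\}|\ge e^{-u}.$$
\end{lemma}

\begin{proof}
In both parts $G$ and $S$ are as in Lemma \ref{concat}, so that $G\in U_m(a)$.

(i) Fix $N$ and let every $g_j$ be a maximizer for $\us_N$. Choose $J=J(m)$ so
that $N\sum_{j<J}\beta_j^2\sim s_m^2$. By \eqref{small} and the central limit
theorem, $S/s_m\to\us_NZ$ in distribution. Moreover
$\|G-S\|_2\le CN^{-1/2}s_m$. Since $\us_N\to\sigma$, it suffices to let
$N\to\infty$ slowly enough with $m$.

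(ii) We use a version of Cram\'er's change of measure. Fix $N\ge C\eps^{-2}$
satisfying \eqref{unif}. Since $P\approx\ell$, Lemma \ref{concat} shows that
\eqref{chern} applies to $(G-S)/\eps$. So for any choice of $J$ and the $g_j$,
\begin{equation}\label{err}
|\{|G-S|>\eps H_m(u)\}|\le2e^{-u}.
\end{equation}

Put $v=(1-2\eps)u$ and $y=(1-\eps)^3H_m(v)\ge(1-5\eps)H_m(u)$, and let
$\Gamma_J(\theta)=\sum_{j<J}N\uP_N(\theta\beta_j)$. For large $m$ we have
$\beta_j\ge(1-\eps)a_k$ for all $j$ and $k\in\Delta_j$. Hence, for $\theta\ge0$,
$$
\Gamma_\infty(\theta)\ge\Lambda_m((1-\eps)^2\theta)
\ge\frac{\theta y}{1-\eps}-v .
$$
Thus $\Gamma_\infty(\theta)>\theta y-v$ for all $\theta\ge0$, and
$\Gamma_\infty(\theta_1)>\theta_1y$ for some $\theta_1>0$. The continuous
functions $\Gamma_J$ increase to $\Gamma_\infty$. Using compactness on
$[0,\theta_1]$, and convexity beyond $\theta_1$, we obtain for all large $J$
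\begin{equation}\label{support}
\Gamma_J(\theta)\ge\theta y-v,\qquad\theta\ge0 .
\end{equation}

Let $\cC_j\subset\bbR^2$ be the set of points
$$
(\xi,\zeta)=\Big(\beta_j\int w\,\bbE_Ng,\ \int w\log w\Big),
$$
where $g\in\cP_N$ and $w=\bbE_Nw$ is a probability density. This set is compact
and contains the origin. On it $|\xi|\le Ns_m$ and $\zeta\ge0$. The Gibbs
variational formula
\begin{equation}\label{gibbs}
\log\int e^\varphi=\max_{w\ge0,\ \int w=1}\Big(\int w\varphi-\int w\log w\Big)
\end{equation}
shows that $\Gamma_J(\theta)$ is the maximum of $\theta\xi-\zeta$ over
$\sum_{j<J}\cC_j$. By \eqref{support} and the separation theorem, the convex
hull of this sum meets the quadrant $\{\xi\ge y,\ \zeta\le v\}$.

The Shapley--Folkman lemma \cite{sf} states that a point in the convex hull of
a sum of planar sets is a sum of points from their convex hulls, all but at
most two of which lie in the sets themselves. We replace the exceptional points
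by the origin. This gives $g_j$ and $w_j$ such that the probability density
$w(x)=\prod_jw_j(2^{m+jN}x)$ satisfies
$$\int wS\ge y-2Ns_m,\qquad\int w\log w\le v .$$
The terms of $S$ remain independent under $w\,dx$, so the variance of $S$ for
this measure is at most $N^2s_m^2$. Therefore the set
$A=\{S\ge y-3\eps^{-1/2}Ns_m\}$ satisfies $\int_Aw\ge1-\eps$. Taking
$\varphi=1_A\log(1/|A|)$ in \eqref{gibbs} gives
$(1-\eps)\log(1/|A|)\le v+\log2$. Hence $|A|\ge3e^{-u}$ if $u_0$ is large.

Increase $u_0$ so that $\eps\sigma\sqrt{u_0}\ge3\eps^{-1/2}N$. For large $m$
we then have $3\eps^{-1/2}Ns_m\le\eps H_m(u_0)\le\eps H_m(u)$. So
$S\ge(1-6\eps)H_m(u)$ on $A$, and \eqref{err} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(ii)]
If $f$ is admissible for $\tau_M(X)$, then $V_Mf=L_Mf$. By \eqref{comp},
$\|\bbE_Mf\|_\infty\le Ca_M=o(s_M)$. The upper bound thus follows from part
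(i), Proposition \ref{upper} and \eqref{WZ}.

For the lower bound, take $u_0$ from Lemma \ref{attain}. Choose
$K\ge K_0(\eps)$ with $Ks_m\ge H_m(u_0)$ for all $m$, and let
$m=M+1+r(\eps,K)$. We apply Proposition \ref{pack} with
$b_k=a_k1_{\{k\ge m\}}$, $F_0=G_m$ and
\begin{equation}\label{Ydef}
Y=\big((1-8\eps)W_m-\eps s_m\big)_+ .
\end{equation}
Here $s=s_m$ and $U_m(b)=U_m(a)$. The distribution functions of $W_m/s_m$ and
$|G_m|/s_m$ converge uniformly to that of $\sigma|Z|$. Moreover
$|\{t<\sigma|Z|\le t+\eps\}|$ has a positive lower bound for $0\le t\le K$.
Hence \eqref{Y1} holds for large $m$. If $\la\ge Ks_m$ and $|\{Y>\la\}|>0$, then
$\la=(1-8\eps)H_m(u)$ for some $u\ge u_0$, and
$$|\{Y>\la\}|\le|\{Z^2/2>u\}|\le e^{-u}.$$
So \eqref{Y2} follows from Lemma \ref{attain}(ii). We conclude that
$e_n\ge(1-C\eps)\|W_m\|_X-C\eps s_m$, and it remains to use \eqref{WZ} and
\eqref{Wshift}.
\end{proof}

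\section{Asymptotics for the Kashin--Temlyakov classes}\label{KT}

Now let $a_k=(1+k)^{-\ga}$, so that $B^a_\infty=LG^\ga$, and write
$\Lambda(\theta)=\int_1^\infty P(\theta t^{-\ga})\,dt$. By Proposition
\ref{press}, $\Lambda(\theta)\le C\theta^2$ and
$\Lambda(\theta)\sim c_\ga^2\theta^2/2$ at $0$. Moreover
$\Lambda(\theta)/\theta$ increases to $\int_1^\infty t^{-\ga}dt$. It follows
that
\begin{equation}\label{hlim}
h_\ga(u)\le C\sqrt u,\qquad\lim_{u\to0}\frac{h_\ga(u)}{\sqrt{2u}}=c_\ga,\qquad
\lim_{u\to\infty}h_\ga(u)=\int_1^\infty t^{-\ga}dt .
\end{equation}
This gives \eqref{hsize} for $u\le1$. For $\theta=y^\ga\ge1$ we have
$\Lambda(\theta)/\theta\approx\int_1^yt^{-\ga}dt+y^{1-\ga}$. The choice $y=u$
yields the upper bound in \eqref{hsize} for $u\ge1$. The lower bound holds
because $\int_1^{1+u}t^{-\ga}dt$ is at most $u/\theta+\int_1^yt^{-\ga}dt$ when
$\theta\ge1$, and at most $u/\theta$ when $\theta\le1$.

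\begin{proof}[Proof of Theorem \ref{main}]
Both $\Lambda_M(\theta)$ and $\mu\Lambda(\theta\mu^{-\ga})
=\int_\mu^\infty P(\theta t^{-\ga})\,dt$ lie between the integrals of
$P(\theta t^{-\ga})$ over $[M+1,\infty)$ and over $[M,\infty)$. They therefore
differ by at most $\theta M^{-\ga}$, and
$$
\sup_{u\ge0}|H_M(u)-\mu^{1-\ga}h_\ga(u/\mu)|\le M^{-\ga}=o(s_M).
$$
Now apply Theorem \ref{general}(ii) and \eqref{WZ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $Y_\mu=h_\ga(Z^2/(2\mu))$. By \eqref{hlim},
\begin{equation}\label{Ylim}
\sqrt\mu\,Y_\mu\le C|Z|,\qquad
\sqrt\mu\,Y_\mu\to c_\ga|Z|\ \text{ in every }L^p,\ p<\infty,
\end{equation}
and $\|Y_\mu\|_\infty=1/(\ga-1)$ if $\ga>1$. This proves (iii). By concavity
$Y_\mu\le h_\ga(p/\mu)(1+Z^2/(2p))$, and $Y_\mu\ge h_\ga(p/\mu)$ where
$Z^2>2p$. Since $\|Z^2\|_p\le Cp$ and $|\{Z^2>2p\}|^{1/p}\ge c$, we obtain (iv).

Next, $p^{-1/2}\|Z\|_p$ is nonincreasing. Indeed
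$\phi(p)=\log\int|Z|^p$ satisfies $\phi(0)=0$ and
$\phi''(p)=\sum_{j\ge0}(p+1+2j)^{-2}\le1/(2p)$, whence
$(\phi(p)/p)'\le1/(2p)$. So for $\nu\le2$ and fixed $p_0$, \eqref{Ylim} gives
$$
\sup_{1\le p\le p_0}p^{-1/\nu}\sqrt\mu\,\|Y_\mu\|_p\to c_\ga\|Z\|_1=\kappa .
$$
If $\nu<2$, the supremum over $p\ge p_0$ is $O(p_0^{1/2-1/\nu})$. This proves
(i) in that case.

Let $\nu\ge2$ and $\ga\ge1-1/\nu$. Then $0<\kappa_\nu<\infty$ by \eqref{hsize},
and $\mu^{1/\nu}Y_\mu\le\kappa_\nu(e\nu Z^2/2)^{1/\nu}$. Stirling's formula
gives $p^{-1/\nu}\|(e\nu Z^2/2)^{1/\nu}\|_p\to1$. So for large $p_0$ and all
$\mu$,
$$\sup_{p\ge p_0}(\mu/p)^{1/\nu}\|Y_\mu\|_p\le(1+\eps)\kappa_\nu .$$
Conversely, fix $u>0$ and take $p=\nu u\mu$. As $\mu\to\infty$,
$$
(\mu/p)^{1/\nu}\|Y_\mu\|_p\ge\frac{h_\ga(u)}{(\nu u)^{1/\nu}}
|\{Z^2>2u\mu\}|^{1/p}\longrightarrow\frac{h_\ga(u)}{(e\nu u)^{1/\nu}} .
$$
The supremum of $(\mu/p)^{1/\nu}\|Y_\mu\|_p$ over $p\le p_0$ tends to $\kappa$
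if $\nu=2$, and to $0$ if $\nu>2$. This proves (ii) and the rest of (i).
\end{proof}

{\it Remark:} For the class $LG^\ga_{\mathrm{dyad}}$ of \cite{st}, normed by
$\sup_k(1+k)^\ga\|\bbD_kf\|_\infty$, Theorem \ref{main} and Corollary \ref{cor}
hold with $P=\log\cosh$ and $\sigma=1$. For the upper bound, \eqref{cond} holds
directly with $N=1$ and $F=f-\bbE_mf$, and the nets of \S\ref{red} are applied
to the functions $\bbD_kf$, $k\le m$. For the lower bound, let $\varphi$ be the
periodic extension of $1_{[0,1/2)}-1_{[1/2,1)}$ and let
$T=\sum_{k\ge m}a_{k+1}\varphi(2^k\cdot)$. With $m_0=m$, all the functions
$\omega T$ lie in the unit ball. So Step 3 of Proposition \ref{pack} gives
$e_n\ge(1-2\eps)\|T\|_X$ for $n\le\eps^22^m$. The proof of Lemma \ref{attain}
applies with $N=1$, $\beta_j=a_{m+j+1}$, $\varphi$ in place of $\bbE_Ng$, and
$G=S$. Letting $J\to\infty$, we see that for large $m$ the function $|T|$
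dominates \eqref{Ydef} in distribution. Finally
$\log\cosh\theta\le\theta^2/2$ gives $\kappa_2\le c_\ga/\sqrt e<\kappa$. Thus,
for all $0<\nu\le2$,
$$
e_n(LG^\ga_{\mathrm{dyad}},\exp L^\nu)\sim
\Big(\frac2{\pi(2\ga-1)}\Big)^{1/2}(\log_2n)^{1/2-\ga}.
$$

\end{document}
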